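\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\calS}{\mathscr S}
\newcommand{\calE}{\mathscr E}
\newcommand{\FT}{\mathscr F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tO}{\widetilde{\Omega}}

\begin{document}

\title[The Beurling--Helson property]{A short proof of the
Beurling--Helson property of modulation and Wiener amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Ruzhansky, Sugimoto, Toft and Tomita says that a $C^1$
change of variables which is bounded, or locally bounded, on $M^{p,q}$,
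$W^{p,q}$ or $\FT L^q$ is affine when $2\neq q<\infty$. We give a short
proof which does not quote any earlier theorem of Beurling--Helson type.
It consists in evaluating one bilinear form on two sums of wave packets,
and it covers $q=\infty$ as well. We also prove the localisation theorem
on which the result rests, and deduce a rigidity statement for
homogeneous maps without Fourier integral operators.
\end{abstract}

\maketitle

%%%==================================================================
\section{Introduction}

The aim of this paper is to give an elementary and complete proof that
the modulation spaces $M^{p,q}$, the Wiener amalgam spaces $W^{p,q}$ and
the Fourier Lebesgue spaces $\FT L^q$, with $q\neq2$, admit no $C^1$
changes of variables other than affine ones. For $q<\infty$ this is the
Beurling--Helson type theorem of Ruzhansky, Sugimoto, Toft and Tomita
\cite[Theorem 2.4]{RSTT}. The case of $M^{p,q}$ was treated earlier by
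Okoudjou \cite{Ok}.

Both papers first show that the spaces agree locally with $\FT L^q$, and
then quote the corresponding theorem for $\FT L^q$. The difficulty lies
in the quoted results. These are the theorems of Beurling and Helson
\cite{BH} and of Self \cite{Se} for $q=1$, and two theorems of Lebedev
and Olevski\u\i\ \cite[Theorems 3 and 6]{LO94} for $1<q<\infty$.
Okoudjou notes that the latter depend on a density argument, and for
that reason leaves the case $q=\infty$ open.

We replace all of these by Proposition \ref{prop:rigid}, whose proof
takes about a page. The idea is as follows. Composition with $\psi$ turns
a narrow wave packet at $\psi(x)$ with frequency $\eta$ into one at $x$
with frequency $D\psi(x)^T\eta$. In $\FT L^q$, $q<\infty$, a sum of $N$
normalised packets with random signs has size $N^{1/2}$ if the
frequencies coincide, and size $N^{1/q}$ if they are far apart. If
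$D\psi$ is not constant, one of these configurations can be turned into
the other for every $N$.

Rescaling at $N$ points with different derivatives so as to gain a factor
$N^{|1/q-1/2|}$ is not our idea. It goes back to the work of Lebedev and
Olevski\u\i\ on unimodular multipliers \cite{LO94,LO06}. We know their
method through Jotsaroop and Shrivastava \cite[Section 2]{JS}, who adapt
it to bilinear multipliers, and our comparison is with that account.
There the operator is first extended to $\ell^2$-valued functions. The
phase is then linearised, with the error estimated on a truncated domain.
The truncation is removed, a density argument produces a bounded limit
operator, and finally this operator is shown to have large norm. Random
signs are also a classical device in such problems, as in Meyer's lemma
in \cite{Fef}.

Our simplification is to choose band-limited packets at the outset, on
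both sides of the duality, and to pass to the limit only in their scalar
pairing. The norms of the packets are then explicit, and the limit is one
application of dominated convergence. No vector-valued extension theorem,
error estimate, truncation or density argument is needed, and $\psi$ is
never inverted. As a result the same computation serves for all $n$, for
all $q\neq2$ including $q=1$ and $q=\infty$, and for maps which are not
injective or have a degenerate Jacobian.

The reduction to $\FT L^q$ is also short. The local equality of the
spaces (Theorem \ref{thm:loc}) comes from one identity and one pointwise
bound for the short-time Fourier transform, the bound being that of
\cite[Lemma 1]{Ok}. The identity holds for all tempered distributions.
This lets us pass from global to local boundedness without the
multiplication theorem for modulation spaces used in \cite{RSTT}.

The results are stated in Section 2. Section 3 fixes the notation and
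lists the textbook facts that we use, and Section 4 contains the proofs.

%%%==================================================================
\section{Results}

We begin with the localisation theorem \cite[Theorem 2.1]{RSTT}. For a
compact set $\Omega\subset\Rn$ we put
$\tO=\{x\in\Rn:\operatorname{dist}(x,\Omega)<1\}$, and we write $|\tO|$
for its measure.

\begin{thm}\label{thm:loc}
Let $1\le p,q\le\infty$. Then
\begin{equation}\label{eq:spaces}
\begin{aligned}
&M^{p,q}\cap\calE'=W^{p,q}\cap\calE'=\FT L^q\cap\calE',\\
&M^{p,q}\cap\FT\calE'=W^{p,q}\cap\FT\calE'=L^p\cap\FT\calE',
\end{aligned}
\end{equation}
and the norms are equivalent when the support of $f$, respectively of
$\widehat f$, lies in a fixed compact set. If $f\in\calS'$ is supported
in a compact set $\Omega$, then
\begin{equation}\label{eq:constants}
\begin{aligned}
\|f\|_{M^{p,q}}&\le C|\tO|^{\max(0,1/q-1/p)}\|f\|_{W^{p,q}},\\
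\|f\|_{W^{p,q}}&\le C|\tO|^{\max(0,1/p-1/q)}\|f\|_{M^{p,q}},
\end{aligned}
\end{equation}
with $C$ independent of $f$ and $\Omega$.
\end{thm}

A map $\psi:\Rn\to\Rn$ gives rise to a change of variables and to a
canonical transform,
\[
\psi^*f=f\circ\psi,\qquad I_\psi=\FT^{-1}\circ\psi^*\circ\FT .
\]
An operator $T$ is \emph{locally bounded} on $X$ if, for each
$\chi\in C_0^\infty(\Rn)$ and each compact $\Omega$, we have
$\|\chi Tf\|_X\le C\|f\|_X$ whenever $\supp f\subset\Omega$. It is
\emph{Fourier-locally bounded} if instead
$\|\chi(D)Tf\|_X\le C\|f\|_X$ whenever $\supp\widehat f\subset\Omega$.
Here $C$ may depend on $\chi$ and $\Omega$. These inequalities, and the
global ones, will be used only for $f\in\calS$. It therefore does not
matter how $T$ is extended when $\calS$ is not dense in $X$.

The main theorem is \cite[Theorem 2.4]{RSTT}, with the restriction
$q<\infty$ removed.

\begin{thm}\label{thm:BH}
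Let $1\le p,q\le\infty$, $q\neq2$, and let $\psi\in C^1(\Rn,\Rn)$. Let
$X$ be one of $M^{p,q}$, $W^{p,q}$, $\FT L^q$, and let $Y$ be one of
$M^{q,p}$, $W^{q,p}$, $L^q$. Each of the following conditions implies
that $\psi$ is affine:
\begin{itemize}
\item[(i)] $\psi^*$ is bounded on $X$;
\item[(ii)] $\psi^*$ is locally bounded on $X$;
\item[(iii)] $I_\psi$ is bounded on $Y$;
\item[(iv)] $I_\psi$ is Fourier-locally bounded on $Y$.
\end{itemize}
\end{thm}

The argument also applies to homogeneous maps. For maps which are smooth
away from the origin, the next statement is obtained in
\cite[Theorem 2.6 (ii)]{RSTT} by means of Fourier integral operators.

\begin{cor}\label{cor:hom}
Let $n\ge2$ and $1\le q\le\infty$, $q\neq2$. Let $\psi:\Rn\to\Rn$ be
positively homogeneous of order one and $C^1$ on $\Rn\setminus0$. If
$\psi^*$ is bounded or Fourier-locally bounded on $\FT L^q$, then $\psi$
is linear.
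\end{cor}

%%%==================================================================
\section{Preliminaries}

We write $\FT f(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and
$\|f\|_{\FT L^q}=\|\widehat f\|_{L^q}$. The exponent conjugate to $q$ is
$q'$. By Young's inequality,
\begin{equation}\label{eq:young}
\|\chi f\|_{\FT L^q}\le\|\widehat\chi\|_{L^1}\|f\|_{\FT L^q},
\qquad\chi\in\calS .
\end{equation}

For a window $\varphi\in\calS\setminus0$, the short-time Fourier
transform of $f\in\calS'$ is
\[
V_\varphi f(x,\xi)=\FT\big[f\,\overline{\varphi(\cdot-x)}\big](\xi).
\]
The spaces $M^{p,q}$ and $W^{p,q}$ consist of the $f\in\calS'$ for which,
respectively,
\[
\|f\|_{M^{p,q}}=\big\|\,\|V_\varphi f(x,\xi)\|_{L^p_x}\big\|_{L^q_\xi},
\qquad
\|f\|_{W^{p,q}}=\big\|\,\|V_\varphi f(x,\xi)\|_{L^q_\xi}\big\|_{L^p_x}
\]
is finite. We quote two facts, valid for all exponents in $[1,\infty]$.
First, changing the window changes the norm of $M^{p,q}$ to an equivalent
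one \cite[Proposition 11.3.2]{Gr}. Second, by \cite[Theorem 12.2.2]{Gr},
\begin{equation}\label{eq:embed}
\|f\|_{M^{p_2,q}}\le C\|f\|_{M^{p_1,q}},\qquad p_1\le p_2 .
\end{equation}
The second fact is needed only for \eqref{eq:constants}. Parseval's
formula gives
$|V_\varphi f(x,\xi)|=(2\pi)^{-n}|V_{\widehat\varphi}\widehat f(\xi,-x)|$.
Hence $W^{p,q}$ is also independent of the window, and
\begin{equation}\label{eq:fourier}
\|f\|_{M^{p,q}}\asymp\|\widehat f\|_{W^{q,p}},\qquad
\|f\|_{W^{p,q}}\asymp\|\widehat f\|_{M^{q,p}}.
\end{equation}

From now on $\varphi\in C_0^\infty$ is real, is supported in the open
unit ball, and has integral $1$. For compact $\Omega$ we set
\[
\theta_\Omega(t)=\int_{\tO}\varphi(t-x)\,dx .
\]
This function belongs to $C_0^\infty$ and equals $1$ near $\Omega$.

%%%==================================================================
\section{Proofs of the results}

The first proposition compares $M^{p,q}$ and $W^{p,q}$ with $\FT L^q$.

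\begin{prop}\label{prop:loc}
Let $1\le p,q\le\infty$, let $X$ be $M^{p,q}$ or $W^{p,q}$, and let
$\Omega$ be compact. For $f\in\calS'$ we have:
\begin{itemize}
\item[(i)] $\|\theta_\Omega f\|_{\FT L^q}\le|\tO|^{1/p'}\|f\|_X$;
\item[(ii)] $\|f\|_X\le\|\widehat\varphi\|_{L^1}|\tO|^{1/p}\|f\|_{\FT L^q}$
if $\supp f\subset\Omega$.
\end{itemize}
\end{prop}

\begin{proof}
Integrating the definition of $V_\varphi f$ in $x$ gives
\[
\widehat{\theta_\Omega f}(\xi)=\int_{\tO}V_\varphi f(x,\xi)\,dx .
\]
For $X=M^{p,q}$, apply H\"older's inequality in $x$ and then take the
$L^q_\xi$ norm. For $X=W^{p,q}$, move the $L^q_\xi$ norm inside the
integral and then apply H\"older's inequality. This proves (i).

If $\supp f\subset\Omega$, then $f\,\varphi(\cdot-x)=0$ for $x\notin\tO$,
so that
\[
|V_\varphi f(x,\xi)|\le
\mathbf 1_{\tO}(x)\,\big(|\widehat f|*|\widehat\varphi|\big)(\xi).
\]
The variables on the right are separated. Both mixed norms of the right
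side therefore equal
$|\tO|^{1/p}\big\|\,|\widehat f|*|\widehat\varphi|\,\big\|_{L^q}$, and
(ii) follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
If $\supp f\subset\Omega$, then $\theta_\Omega f=f$, so Proposition
\ref{prop:loc} gives the first line of \eqref{eq:spaces} with equivalent
norms. The second line is the first one applied to $\widehat f$, with $p$
and $q$ interchanged, by \eqref{eq:fourier}.

For \eqref{eq:constants} we argue as in \cite[Proposition 4.1]{RSTT},
with the cases merged. Put $a=\min(p,q)$ and $b=\max(p,q)$. Using
\eqref{eq:embed}, Minkowski's inequality, and H\"older's inequality in
$x\in\tO$, we get
\begin{gather*}
\|f\|_{M^{p,q}}\le C\|f\|_{M^{a,q}}\le C\|f\|_{W^{a,q}}
\le C|\tO|^{1/a-1/p}\|f\|_{W^{p,q}},\\
|\tO|^{1/b-1/p}\|f\|_{W^{p,q}}\le\|f\|_{W^{b,q}}\le\|f\|_{M^{b,q}}
\le C\|f\|_{M^{p,q}}.
\end{gather*}
These are the required estimates.
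\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{prop:rigid}
Let $1\le q\le\infty$, $q\neq2$, and let $K\subset\Rn$ be compact and
connected. Let $\psi:\Rn\to\Rn$ be continuous, and $C^1$ near $K$.
Suppose that for some $\theta\in C_0^\infty$ equal to $1$ on $K$,
\begin{equation}\label{eq:hyp}
\|\theta\,\psi^*f\|_{\FT L^q}\le C\|f\|_{\FT L^q}
\quad\text{whenever }\widehat f\in C_0^\infty .
\end{equation}
Then $D\psi$ is constant on $K$.
\end{prop}

\begin{proof}
Consider the set
\[
\Lambda=\{(\eta,\xi):\ \xi=D\psi(x)^T\eta\ \text{ for some }x\in K\}.
\]
We claim that \emph{only finitely many points of $\Lambda$ can have the
same $\eta$ if $q<2$, or the same $\xi$ if $q>2$.}

The claim implies the proposition. If $q<2$, then for each $\eta$ the
continuous map $x\mapsto D\psi(x)^T\eta$ has finite range on the
connected set $K$, and so is constant. If $q>2$, the claim for $\xi=0$
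shows that $D\psi(x)^T$ has finite, hence trivial, kernel for all
$x\in K$. The same reasoning then applies to
$x\mapsto(D\psi(x)^T)^{-1}\xi$ for each $\xi$.

To prove the claim, fix $h\in\calS$ with $h\ge0$, $h(0)>0$, and
$\widehat h$ supported in the unit ball. For instance, take
$h=|\FT^{-1}\beta|^2$ for a bump function $\beta\ge0$ with small support
around $0$. By continuity and compactness,
\[
c=\min_{x\in K}\int h(D\psi(x)t)\,h(t)\,dt>0 .
\]
Take $N$ distinct points $(\eta_j,\xi_j)\in\Lambda$, say
$\xi_j=D\psi(x_j)^T\eta_j$, which share the component named in the claim.
After multiplying all of them by one large number, we may assume that
their other components are more than $2$ apart. Write
$h_\eta(t)=e^{i\eta\cdot t}h(t)$, and for $\delta>0$ put
\[
f_j(y)=h_{\eta_j}\Big(\frac{y-\psi(x_j)}{\delta}\Big),\qquad
g_j(x)=h_{-\xi_j}\Big(\frac{x-x_j}{\delta}\Big).
\]
We estimate $\sum_jB(f_j,g_j)$ in two ways, where
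$B(f,g)=\int\theta\,(\psi^*f)\,g\,dx$.

\emph{Lower bound.} Substitute $x=x_j+\delta t$ and let $\delta\to0$. By
dominated convergence, with a multiple of $h$ as majorant,
\begin{align*}
\delta^{-n}B(f_j,g_j)
&=\int\theta(x_j+\delta t)\,
h_{\eta_j}\Big(\frac{\psi(x_j+\delta t)-\psi(x_j)}{\delta}\Big)\,
h_{-\xi_j}(t)\,dt\\
&\longrightarrow\int h(D\psi(x_j)t)\,h(t)\,dt\ \ge\ c .
\end{align*}
The exponentials cancel in the limit because
$\eta_j\cdot D\psi(x_j)t=\xi_j\cdot t$.

\emph{Upper bound.} Let $\E$ be the average over all choices of signs
$\eps_1,\dots,\eps_N=\pm1$. Parseval's formula, H\"older's inequality and
\eqref{eq:hyp} give
\begin{equation}\label{eq:signs}
\begin{aligned}
\Big|\sum_jB(f_j,g_j)\Big|
&=\Big|\E\,B\Big(\sum_j\eps_jf_j,\sum_j\eps_jg_j\Big)\Big|\\
&\le C\,\E\Big(\Big\|\sum_j\eps_j\widehat f_j\Big\|_{L^q}
\Big\|\sum_j\eps_j\widehat g_j\Big\|_{L^{q'}}\Big).
\end{aligned}
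\end{equation}
Here
\[
|\widehat f_j(\zeta)|=\delta^n|\widehat h(\delta\zeta-\eta_j)|,\qquad
|\widehat g_j(\zeta)|=\delta^n|\widehat h(\delta\zeta+\xi_j)| .
\]
Let $r=\min(q,q')<2$. Of the two families $\{\widehat f_j\}$ and
$\{\widehat g_j\}$, call $\{F_j\}$ the one measured in $L^r$ in
\eqref{eq:signs}, and $\{G_j\}$ the one measured in $L^{r'}$. By our
choice of frequencies, the $G_j$ have disjoint supports and equal norms,
while the $F_j$ all have the same modulus. Hence, for every choice of
signs,
\[
\Big\|\sum_j\eps_jG_j\Big\|_{L^{r'}}=N^{1/r'}\|G_1\|_{L^{r'}},
\]
and by Jensen's inequality and the orthogonality of the signs,
\[
\E\Big\|\sum_j\eps_jF_j\Big\|_{L^r}
\le\Big(\int\Big(\E\Big|\sum_j\eps_jF_j\Big|^2\Big)^{r/2}d\zeta\Big)^{1/r}
=N^{1/2}\|F_1\|_{L^r}.
\]
Finally,
$\|F_1\|_{L^r}\|G_1\|_{L^{r'}}
=\delta^n\|\widehat h\|_{L^q}\|\widehat h\|_{L^{q'}}$.

Dividing \eqref{eq:signs} by $\delta^n$ and letting $\delta\to0$, we
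obtain
\[
cN\le C\,\|\widehat h\|_{L^q}\|\widehat h\|_{L^{q'}}\,N^{1/2+1/r'} .
\]
The constants do not depend on the chosen points, and $1/r'<1/2$. Thus
$N$ is bounded, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BH}]
By \eqref{eq:fourier}, the Fourier transform carries each space $Y$ onto
one of the spaces $X$, and it turns (iii) and (iv) into (i) and (ii). So
assume (i) or (ii).

Let $K$ be a closed ball, and put $\theta=\theta_K$ and
$\sigma=\theta_{\psi(\supp\theta)}$. Take $\chi\equiv1$ in case (i). In
case (ii), take $\chi\in C_0^\infty$ equal to $1$ on $\supp\theta$. For
$f\in\calS$ we have $\theta\,\psi^*f=\theta\chi\,\psi^*(\sigma f)$, and
therefore
\[
\|\theta\,\psi^*f\|_{\FT L^q}
\le C_1\|\chi\,\psi^*(\sigma f)\|_X
\le C_2\|\sigma f\|_X
\le C_3\|f\|_{\FT L^q}.
\]
The first step is Proposition \ref{prop:loc} (i), the second is the
assumption, and the third is Proposition \ref{prop:loc} (ii) followed by
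\eqref{eq:young}. If $X=\FT L^q$, the first and third steps are simply
\eqref{eq:young}. By Proposition \ref{prop:rigid}, $D\psi$ is constant on
$K$. Since the ball $K$ is arbitrary, $\psi$ is affine.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
Let $\widehat f\in C_0^\infty$. We first check that
\begin{equation}\label{eq:global}
\|\psi^*f\|_{\FT L^q}\le C\|f\|_{\FT L^q}.
\end{equation}
Only the Fourier-local case needs an argument. Apply the assumption to
$f(\cdot/\lambda)$, whose Fourier transform is supported in the unit ball
for large $\lambda$, with $\chi=1$ on that ball. Since $\psi^*$ commutes
with dilations, this gives
$\|\FT(\psi^*f)\|_{L^q(|\zeta|<\lambda)}\le C\|\widehat f\|_{L^q}$.
Letting $\lambda\to\infty$ yields \eqref{eq:global}.

Now \eqref{eq:global} and \eqref{eq:young} imply \eqref{eq:hyp}. The map
$\psi$ is continuous on $\Rn$, and the unit sphere is connected since
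$n\ge2$. By Proposition \ref{prop:rigid}, $D\psi$ equals a constant
matrix $A$ on the sphere. Euler's identity gives $\psi(x)=Ax$ there, and
hence everywhere.
\end{proof}

\begin{rem}
The condition $n\ge2$, which is not stated in
\cite[Theorem 2.6 (ii)]{RSTT}, cannot be dropped from Corollary
\ref{cor:hom}. For $n=1$ and $\psi(x)=|x|$, the operator $\psi^*$ is
built from a reflection and multiplications by the indicator functions of
half-lines. It is therefore bounded on $\FT L^q$ for $1<q<\infty$, by the
theorem of M.~Riesz on the Hilbert transform. The same example shows that
for these $q$ the $C^1$ assumption in Theorem \ref{thm:BH} cannot be
weakened to a Lipschitz condition.
\end{rem}

%%%==================================================================
\end{document}
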